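\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\proof{\noindent{\it Proof: }}
\def\fin{\hfill$\square$\medskip}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\OO{{\cal O}}
\def\ev{{\rm ev}}

\begin{document}

\noindent{\bf\LARGE Linearization of $\QQ$-factorial cubic 3-folds}

\vskip1cm
\noindent{\large\bf Introduction:}

Let $Y\subset\PP^4$ be a singular complex cubic threefold with ADE singularities, and let $G$ be a finite group of automorphisms of $Y$. The action is {\it linearizable} if $Y$ is $G$-birational to the projective space of a $4$-dimensional representation of $G$. When $G$ fixes a singular point, the projection from this point is a linearization. Cheltsov, Tschinkel and Zhang asked for a criterion in general (\cite{CTZ1}, Problem 1).

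\begin{description}
\item[\sc Notations:] \ \\
{\it Throughout, $Y$ is $\QQ$-factorial, that is, its class group has rank $1$. Its singular points are $p_1,p_2,\dots$, and its equation is $F$.}
\end{description}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Suppose that $Y$ has at most four singular points and that $G$ fixes none of them. We prove that the action is linearizable exactly when there are three singular points and no element of $G$ permutes them cyclically while preserving every hyperplane through them (theorem \ref{main}). The other cases being known, this solves the linearization problem for $\QQ$-factorial cubic threefolds with ADE singularities.

Section 1 treats three singular points. It was conjectured in \cite{CTZ1} that an action on a $3$-nodal cubic is linearizable only if it fixes a node. We construct linearizations which disprove this conjecture. The remaining actions are excluded by the method of Kresch, Tanimoto and Tschinkel \cite{KTT}.

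In section 2 we show that a smooth hyperplane section of $(\PP^1)^4$ is not equivariantly birational to $\PP^3$ as soon as the group acts on the four factors without fixed point. The group may be a finite group of automorphisms or a Galois group. The tool is the theory of atoms of Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}, who treated transitive Galois actions, as conjectured in \cite{KP}. The new point is that one double transposition is enough.

Section 3 applies this to the types $4A_1$, $2A_1+2A_2$, $4A_2$, $2A_3$ and $2A_4$. For these types, the results of \cite{CTZ1} and \cite{CMTZ} concern particular groups or very general cubics. We get the answer for every cubic and every group. We also prove that, over any field of characteristic $0$, such a cubic is rational if and only if one of its singular points is rational.
\end{abstract}

\section{Construction of linearizations for three singular points}

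We begin with some facts valid for any number of singular points. The group $G$ acts on $\PP^4$, and this action lifts to $GL_5$ (cf. \cite{CTZ1}, \S2). No three singular points are collinear, since the partial derivatives of $F$ would vanish on their line. Finally, $Y$ contains no plane. Indeed, a plane would cut a line on a smooth hyperplane section, and the class of a line on a cubic surface is not proportional to the hyperplane class.

We will use weak factorization in its equivariant form, valid over any field of characteristic $0$ (\cite{AKMW}, \cite{AT}): an equivariant birational map between smooth projective varieties is a composition of blow-ups and blow-downs of smooth projective varieties along smooth invariant centers. We may assume that the components of each center form one orbit.

\subsection{Data associated to the three points}

In the rest of this section, $Y$ has type $3A_1$ or $3A_2$, and $G$ is transitive on $p_1,p_2,p_3$. Take them as the first three coordinate points. Then $F$ has degree at most $1$ in each of $x_1,x_2,x_3$. The monomial $x_1x_2x_3$ occurs, because $Y$ does not contain the plane $x_4=x_5=0$. After adding linear forms in $x_4,x_5$ to $x_1,x_2,x_3$, we get
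\begin{equation}\label{three}
F=x_1x_2x_3+x_1q_1+x_2q_2+x_3q_3+f,\qquad q_i,f\in\CC[x_4,x_5].
\end{equation}
The tangent cone at $p_i$ has rank at least $3$, so $q_i\neq0$.

An automorphism preserves $\langle x_4,x_5\rangle$. For $i\le3$ it sends $x_i$ to $c_ix_{\pi(i)}+l_i(x_4,x_5)$, where $\pi$ is a permutation. Since (\ref{three}) has no term of degree $2$ in $x_1,x_2,x_3$, all the $l_i$ vanish.

\begin{description}
\item[\sc Notations:] \ \\
{\it Choose a lift of $G$ to $GL_5$, and let $V$ be the representation with coordinates $x_4,x_5$. The line $\PP(V)$ parametrizes the hyperplanes through $p_1,p_2,p_3$. Let $G_0$ be the kernel of the action of $G$ on it. Put $t=x_4/x_5$, $K=\CC(t)$ and $K_0=K^G$.}
\end{description}

\begin{lemma}\label{kernel}
An element of $G_0$ which fixes each $p_i$ is either the identity or $\iota={\rm diag}(1,1,1,-1,-1)$. The second case requires $f=0$.
\end{lemma}
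\proof Normalize the element to be the identity on $V$. It multiplies $x_i$ by $c_i$ and $F$ by some $\chi$. As $q_i\ne0$, we have $c_i=\chi$ for $i\le3$. The first monomial of (\ref{three}) gives $\chi^3=\chi$, and $f\neq0$ would give $\chi=1$. \fin

\subsection{The linearizable actions}

\begin{proposition}\label{lin}
If no element of $G_0$ induces a $3$-cycle on the $p_i$, then the action of $G$ is linearizable.
\end{proposition}
\proof A nontrivial normal subgroup of a transitive subgroup of $\mathfrak S_3$ contains a $3$-cycle. So $G_0$ fixes each $p_i$, and by lemma \ref{kernel} it is trivial or generated by $\iota$. In both cases we will find a $G$-isomorphism $\CC(Y)\simeq\CC(V)(a)$ with $a$ invariant. This means that $Y$ is $G$-birational to $\PP(V\oplus\CC^2)$.

Put $y_i=x_i/x_5$, and keep the names $q_i,f$ for the dehomogenized forms. Then $\CC(Y)$ is the function field of the $K$-surface
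\begin{equation}\label{fibre}
y_1y_2y_3+q_1y_1+q_2y_2+q_3y_3+f=0 .
\end{equation}
The group $G$ acts semilinearly and permutes the three lines $Ky_i$.

\smallskip
{\it First case: $G_0$ is trivial.} Let $S$ be the closure of (\ref{fibre}) in $(\PP^1_K)^3$. Its affine part is smooth, by generic smoothness. The divisor $y_1=\infty$ cuts on $S$ the curve $y_2y_3+q_1=0$ of $\PP^1\times\PP^1$, which is smooth since $q_1\ne0$. The same holds for $y_2$ and $y_3$. So $S$ is a smooth divisor of type $(1,1,1)$, hence a del Pezzo surface of degree $6$.

The group $G={\rm Gal}(K/K_0)$ acts semilinearly on $S$, so $S$ descends to a del Pezzo surface $S_0$ of degree $6$ over $K_0$. As $K_0$ is the function field of a complex curve, $S_0$ has a rational point (\cite{GHS}). A del Pezzo surface of degree $6$ with a rational point is rational (\cite{M}, Theorem 29.4). Therefore $\CC(Y)=K(a,b)$ with $a$ and $b$ invariant.

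By Hilbert's theorem 90, the line $Kx_5\subset\CC(V)$ contains a nonzero invariant $w$. Thus $\CC(V)=K(w)$ is $G$-isomorphic to $K(b)$, as required.

\smallskip
{\it Second case: $G_0=\langle\iota\rangle$ and $f=0$.} We may choose the lift of $G$ so that $\iota$ acts by $-1$ on $V$. Indeed, otherwise $\iota$ lifts to ${\rm diag}(-1,-1,-1,1,1)$, which changes the sign of $F$, and we twist the lift by the character of $G$ on $\CC F$.

With $u_i=1/y_i$, equation (\ref{fibre}) becomes
$$1+Q(u)=0,\qquad Q=q_1u_2u_3+q_2u_1u_3+q_3u_1u_2 .$$
The group $G$ acts semilinearly on the $K$-vector space with coordinates $u_i$. It preserves $Q$, and $\iota$ acts by $-1$. So the smooth conic $Q=0$ descends to $K_0$, where it has infinitely many points by Tsen's theorem. Two of them give two $G$-stable isotropic lines, and the orthogonal of their sum is a third $G$-stable line.

We get linear coordinates $\xi,\eta,\zeta$, each spanning a $G$-stable $K$-line, with $Q=\xi\eta+c\,\zeta^2$ and $c\in K^*$. Solving for $\eta$ gives $\CC(Y)=K(\xi,\zeta)$.

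The element $\iota$ acts trivially on the lines $K\cdot(\zeta/\xi)$ and ${\rm Hom}_K(K\xi,Kx_5)$. By Hilbert's theorem 90 for $G/G_0$, each contains a nonzero invariant. The first is an invariant $a$ with $\CC(Y)=K(\xi)(a)$. The second gives a $G$-isomorphism $K(\xi)\simeq K(x_5)=\CC(V)$. \fin

\begin{corollary}\label{counter}
Let $\omega$ be a primitive cube root of $1$. The cubic
$$x_1x_2x_3+(x_1+x_2+x_3)x_4x_5+x_4^3+x_5^3=0$$
has type $3A_1$. The automorphism $(x_2,x_3,x_1,\omega x_4,\omega^2x_5)$ has order $3$, fixes no node, and is linearizable.
\end{corollary}
\proof Put $s=x_1+x_2+x_3$. The singular points satisfy
$$x_1x_2=x_1x_3=x_2x_3=-x_4x_5,\qquad sx_5=-3x_4^2,\qquad sx_4=-3x_5^2.$$
If $x_4x_5=0$, then $x_4=x_5=0$ and we find $p_1,p_2,p_3$, which are nodes. Otherwise $x_1=x_2=x_3$ and $x_1^2=-x_4x_5$, whereas the last two equations give $x_1^2=x_4x_5$. So there is no other singular point. A $3$-nodal cubic is $\QQ$-factorial (cf. \cite{CTZ1}), and $G_0$ is trivial, so proposition \ref{lin} applies. \fin

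\subsection{The other actions}

For the type $3A_1$, proposition \ref{nonlin} below is in \cite{KTT}, Example 6.5. The idea of comparing fixed curves with factors of the intermediate Jacobian comes from that paper. We give a proof which also covers $3A_2$.

Let $\sigma$ be an automorphism of order $3$ of a smooth projective rational threefold $T$. The intermediate Jacobian $J(T)$ is in a unique way a product of indecomposable principally polarized factors (cf. \cite{CG}). Call a factor {\it untwisted} if it satisfies two conditions:
\begin{itemize}
\item it is stable under $\sigma$;
\item for every $1$-cycle $Z$ homologous to $\sigma_*Z$, the Abel-Jacobi image of $\sigma_*Z-Z$ has zero component in this factor.
\end{itemize}
Fix an elliptic curve $E$. Among the components of the fixed locus of $\sigma$, let $n_1$ be the number of curves isomorphic to $E$, and $n_2$ the number of surfaces birational to $E\times\PP^1$. Let $n_3$ be the number of untwisted factors isomorphic to $E$.

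\begin{lemma}\label{IE}
The integer $I_E(T)=n_1+2n_2-n_3$ is an equivariant birational invariant.
\end{lemma}
\proof It is enough to consider a blow-up $T'\to T$ whose center $C$ is one orbit of points or curves. Points change none of the $n_i$, so let $C$ be a curve.

We have $J(T')=J(T)\times J(C)$ and $CH_1(T')=CH_1(T)\oplus CH_0(C)$. These decompositions are compatible with $\sigma$, with homology classes and with the Abel-Jacobi maps. So a factor of $J(T)$ is untwisted for $T'$ exactly when it is untwisted for $T$. A new untwisted factor isomorphic to $E$ appears exactly when $C\simeq E$ and $\sigma_*D\sim D$ for every divisor $D$ on $C$. The last condition says that $\sigma$ is the identity on $C$.

If $C$ is not a pointwise fixed curve isomorphic to $E$, then $n_3$ is therefore unchanged. So are $n_1$ and $n_2$, because the fixed components inside the exceptional divisor are projective bundles over fixed components of $C$.

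If $C$ is such a curve, $n_3$ increases by $1$. There are three possibilities for the eigenvalues of $\sigma$ on the normal bundle.
\begin{itemize}
\item One of them is $1$. Then $C$ lies in a fixed surface, which survives, and one new fixed curve appears.
\item They are $\omega$ and $\omega^2$. Then $C$ is replaced by two fixed curves.
\item They are equal. Then $C$ is replaced by a fixed ruled surface.
\end{itemize}
In each case $n_1+2n_2$ increases by $1$. \fin

\begin{proposition}\label{nonlin}
If an element of $G_0$ induces a $3$-cycle on the $p_i$, then the action of $G$ is not linearizable.
\end{proposition}
\proof By lemma \ref{kernel}, the square $\sigma$ of this element has order $3$. After rescaling, $\sigma$ fixes $x_4,x_5$ and permutes $x_1,x_2,x_3$ cyclically. Its fixed locus in $\PP^4$ consists of the plane $x_1=x_2=x_3$ and two points outside $Y$. So its fixed scheme in $Y$ is a plane cubic $E$. This cubic avoids the singular points of $Y$, hence is smooth.

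Let $T$ be the blow-up of the $p_i$ in $Y$. It is smooth, and the fixed locus of $\sigma$ on $T$ is still $E$. Moreover $J(T)$ is the Jacobian of a smooth curve of genus $2$ (\cite{KTT}, Example 6.5 for $3A_1$, and \cite{CMTZ}, \S1 for $3A_2$). It is therefore indecomposable, and $I_E(T)=1$. But $I_E(\PP^3)=0$ for any action. \fin

\section{The quantum ring of a hyperplane section of $(\PP^1)^4$}

\begin{description}
\item[\sc Notations:] \ \\
{\it A $\Gamma$-variety is either a smooth complex projective variety with an action of a finite group $\Gamma$, or a smooth projective variety over a field $k\subset\CC$, with $\Gamma={\rm Gal}(\bar k/k)$. In the second case, $\Gamma$-birational means birational over $k$. Cohomology is that of the complex variety, with complex coefficients.}
\end{description}

\subsection{An invariant coming from atoms}

We only need rationally connected threefolds, and disjoint unions of curves or points. For such a $\Gamma$-variety $T$, the even cohomology $H^\ev(T)$ is spanned by algebraic classes. So in both cases $\Gamma$ acts on it through a finite quotient.

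Let $\tau=\sum\tau_i\phi_i$, where $(\phi_i)$ is a homogeneous basis of $H^\ev(T)^\Gamma$ and the $\tau_i$ are formal variables. The quantum product on $H^*(T)$ is defined by
$$(x\star y,z)=\sum_{\beta,\,m}\frac{q^\beta}{m!}\,\langle x,y,z,\tau,\dots,\tau\rangle_{0,m+3,\beta},$$
where we identify $q^\beta$ and $q^{\beta'}$ if $\beta-\beta'$ is orthogonal to $H^2(T)^\Gamma$. This product is associative and supercommutative, and the invariant even classes form a subalgebra. The subalgebra contains the Euler element
$${\cal E}=c_1(T)+\sum_i\left(1-\tfrac12\deg\phi_i\right)\tau_i\phi_i .$$

Extend scalars to an algebraic closure of the fraction field of the coefficient ring. Then $H^*(T)$ is the sum of the generalized eigenspaces of ${\cal E}\star$. To each of them attach the pair formed by the dimensions of its even and odd parts. Let $\mathfrak a(T)$ be the list of these pairs, with repetitions.

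\begin{theorem}[blow-up formula]\label{blow}
If $Z\subset T$ is smooth, $\Gamma$-stable and of pure codimension $r\ge2$, then $\mathfrak a({\rm Bl}_ZT)$ is the union of $\mathfrak a(T)$ and of $r-1$ copies of $\mathfrak a(Z)$.
\end{theorem}

We quote this result. It is the additivity of atoms under blow-ups (\cite{KKPY}, \S5), of which we keep only the dimensions. It rests on Iritani's decomposition theorem (\cite{I1}, Theorem 1.1 and Corollary 1.2, completed by \cite{I2}). Galois actions are treated in \cite{KKPY}, and finite groups of automorphisms in \cite{CKK} and \cite{F}, Theorem 5.2.

\begin{corollary}\label{inv}
For a rationally connected $\Gamma$-threefold $T$, let $n(T)$ be the number of pairs $(d_0,d_1)$ in $\mathfrak a(T)$ with $d_0>d_1>0$. Then $n(T)$ is a $\Gamma$-birational invariant, and $n(\PP^3)=0$.
\end{corollary}
\proof Points, rational curves and $\PP^3$ have no odd cohomology. Let $Z$ be an orbit of $m$ curves of genus $g\ge1$. Its quantum product is the cup product. The degree $0$ part of ${\cal E}$ is invariant, so it is the same on all components. Hence $\mathfrak a(Z)$ is the single pair $(2m,2gm)$, which is not counted. We conclude by weak factorization and theorem \ref{blow}. \fin

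\subsection{The small quantum ring}

\begin{description}
\item[\sc Notations:] \ \\
{\it Let $X\subset(\PP^1)^4$ be a smooth divisor of type $(1,1,1,1)$. Let $h_1,\dots,h_4$ be the basis of $H^2(X)$ given by the four factors, $f_1,\dots,f_4$ the dual basis of curve classes, and $h=\sum h_i=c_1(X)$. Put $q_i=q^{f_i}$.}
\end{description}

Forgetting the $i$-th factor presents $X$ as the blow-up of $(\PP^1)^3$ along an elliptic curve. The exceptional divisor has class $h-2h_i$, and its fibers have class $f_i$ (cf. \cite{H}, \S3 and \cite{KP}, \S2). So $H^3(X)$ has dimension $2$, and $H^\ev(X)$ has dimension $10$. By hard Lefschetz, $H^\ev(X)$ is generated by the $h_i$. The $h_i$ also generate the nef cone, so any group $\Gamma$ permutes them.

In this subsection $\tau=0$, and the Novikov variables are at first independent.

\begin{lemma}\label{rel}
Put $\theta_i=h_i+q_i$ and $P=\sum\theta_i$. Then $\theta_i\star\theta_i=q_iP$.
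\end{lemma}
\proof We have $h_i\cup h_i=0$. The classes $\beta$ which contribute to $h_i\star h_i$ satisfy $h\cdot\beta\le2$ and $h_i\cdot\beta\neq0$. They are $f_i$, $2f_i$, and $f_i+f_j$ with $j\ne i$.

The curves of class $f_i$ are the fibers of the exceptional divisor. Their normal bundle is $\OO\oplus\OO(-1)$, so they are unobstructed and contribute $q_i(h-2h_i)$.

A class of degree $2$ contributes through the stable maps passing through a general point. Those of class $2f_i$ lie in the exceptional divisor, so there is none. In class $f_i+f_j$ there is exactly one: the fiber of the projection to the two other factors, a smooth rational curve with trivial normal bundle. Hence
$$h_i\star h_i=q_i(h-2h_i)+q_i\sum_{j\ne i}q_j ,$$
which is equivalent to the statement. \fin

Let $g=(12)(34)$. We now set $q_1=q_2=a^2$ and $q_3=q_4=b^2$, and work over $L=\CC(a,b)$. Let $A$ be the algebra $H^\ev(X)\otimes L$ with the product $\star$, and let $R=A^g$. Products in $A$ are written without the star.

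\begin{lemma}\label{six}
The algebra $A[1/P]$ has dimension at most $6$.
\end{lemma}
\proof By lemma \ref{rel}, $A$ is a quotient of $B=L[\theta_1,\dots,\theta_4]/(\theta_i^2-q_iP)_{1\le i\le4}$. Adjoin to $B[1/P]$ a square root $w$ of $P$, which doubles the dimension. The relations then split as
$$(\theta_1,\theta_2,\theta_3,\theta_4)=w\,(\epsilon_1a,\epsilon_2a,\epsilon_3b,\epsilon_4b),\qquad \epsilon_i=\pm1 .$$
Since $w$ is invertible, the equation $w^2=P$ becomes $w=(\epsilon_1+\epsilon_2)a+(\epsilon_3+\epsilon_4)b$. This is nonzero for $12$ of the $16$ choices of signs. So $B[1/P]$ has dimension $6$. \fin

\begin{lemma}\label{R}
We have $R\simeq L^4\times R_0$, where $R_0$ has dimension $2$. The element $P$ is invertible in $L^4$ and nilpotent in $R_0$.
\end{lemma}
\proof By hard Lefschetz, a basis of $H^\ev(X)^g$ is formed by $1$, the classes $h_1+h_2$ and $h_3+h_4$, their cup products with $h$, and $h\cup h\cup h$. So $R$ has dimension $6$, and it is generated by $u=\theta_1+\theta_2$ and $v=\theta_3+\theta_4$.

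We have $P=u+v$. Lemma \ref{rel} gives $u^3=4a^2Pu$ and $v^3=4b^2Pv$. Adding these relations, we get $Pr=0$, where
$$r=u^2-uv+v^2-4a^2u-4b^2v .$$
The element $r$ has no component of degree $6$. Its component of degree $4$ is
$$2\,h_1\cup h_2-(h_1+h_2)\cup(h_3+h_4)+2\,h_3\cup h_4 .$$
This class is orthogonal to every $h_i$, so it vanishes, and $r\in (H^0\oplus H^2)\otimes L$. The cup product with $h$ is injective on $H^0$ and on $H^2$. Looking at the term of highest degree in $Pr=0$, we get $r=0$.

Thus $R$ is a quotient of $L[u,v]/(r,\ u^3-4a^2u(u+v))$. The leading forms $u^2-uv+v^2$ and $u^3$ are coprime, so this algebra has dimension $6$ and equals $R$. Its spectrum contains the four distinct points
$$(4a^2,0),\qquad(0,4b^2),\qquad\big(4a(a\pm b),\,4b(b\pm a)\big),$$
where $P\neq0$. It also contains the origin, with multiplicity at least $2$ because the cubic equation is singular there. This accounts for the whole length. \fin

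\subsection{The eigenspace containing the odd cohomology}

As in the transitive example of \cite{KKPY}, we show that a block with two invariant classes does not split when $\tau$ varies. Here this follows from the product of two odd classes.

\begin{proposition}\label{nX}
If $X$ is a $\Gamma$-variety and the image of $\Gamma$ in $\mathfrak S_4$ is $\langle g\rangle$, then $n(X)=1$.
\end{proposition}
\proof Since $X$ is Fano, the coefficient of each monomial in the $\tau_i$ in the quantum product is a polynomial in $a^2,b^2$. So we may compute $\mathfrak a(X)$ over an algebraic closure $\Omega$ of the fraction field of $\Lambda=L[[\tau_i]]$.

Let $R_\tau=H^\ev(X)^g\otimes\Lambda$, with the product $\star$. Lifting the idempotents of lemma \ref{R}, we get
$$R_\tau\simeq\Lambda^4\times (e\star R_\tau),$$
where $e$ is an idempotent and $e\star R_\tau$ has rank $2$. The rank of the projector $e\star$ on $H^\ev(X)\otimes\Lambda$ can be computed at $\tau=0$. It is $10-\dim A[1/P]$, which is at least $4$ by lemma \ref{six}.

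Choose a basis $x,y$ of $H^3(X)$ with $(x,y)=1$, and put $\nu=x\star y$. Then $(\nu,1)=1$, so $\nu\ne0$. Supercommutativity gives $x\star x=0$, hence $\nu\star\nu=0$.

We claim that $\nu\in R_\tau$. The permutation $g$ of the factors sends $X$ to another smooth divisor of the same type. Join this divisor to $X$ by a path of smooth divisors. Parallel transport gives an automorphism $\tilde g$ of $H^*(X)$ which equals $g$ on $H^\ev(X)$. By deformation invariance of Gromov-Witten invariants, $\tilde g$ preserves the product $\star$ at our $g$-invariant parameters. It preserves the intersection form on $H^3(X)$, so it has determinant $1$ there. Therefore $g\nu=\tilde gx\star\tilde gy=\nu$, which proves the claim.

Being nilpotent, $\nu$ lies in $e\star R_\tau$. So $(e\star R_\tau)\otimes\Omega=\Omega[\nu]/(\nu^2)$ is local. Since ${\cal E}\in R_\tau$, the operator ${\cal E}\star$ has a single eigenvalue on the image of $e\star$ in $H^*(X)\otimes\Omega$.

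On $H^3(X)\otimes\Omega$, the projector $e\star$ is self-adjoint for a symplectic form, so its rank is $0$ or $2$. It is not zero, because $(e\star x)\star y=\nu$. Thus one generalized eigenspace of ${\cal E}\star$ contains all the odd cohomology, and it has $d_0\ge4$ and $d_1=2$. \fin

\begin{theorem}\label{X}
Let $X$ be a $\Gamma$-variety which, over $\CC$, is a smooth divisor of type $(1,1,1,1)$. If $\Gamma$ fixes none of the $h_i$, then $X$ is not $\Gamma$-birational to $\PP^3$.
\end{theorem}
\proof A subgroup of $\mathfrak S_4$ without fixed point contains a double transposition. Indeed, if it has two orbits of length $2$, some element acts nontrivially on both. If it is transitive, a Sylow $2$-subgroup has order at least $4$, so it meets $\mathfrak A_4$ nontrivially.

After renumbering, we may therefore replace $\Gamma$ by the preimage of $\langle g\rangle$. In the Galois case this is a finite extension of $k$. Now apply proposition \ref{nX} and corollary \ref{inv}. \fin

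\begin{remark}\label{fields}
The Galois case holds over any field of characteristic $0$.
\end{remark}
\proof The variety and a birational map to $\PP^3$ would be defined over a finitely generated subfield, which embeds in $\CC$. Passing to this subfield can only enlarge the image of the Galois group in $\mathfrak S_4$. \fin

\begin{corollary}
Over a field $k$ of characteristic $0$, a form $X$ of a smooth divisor of type $(1,1,1,1)$ is rational if and only if $X(k)\neq\emptyset$ and the Galois group fixes one of the $h_i$.
\end{corollary}
\proof The conditions are necessary by theorem \ref{X}. If $h_i$ is fixed, the contraction of the curves of class $f_i$ is defined over $k$. Its target is a form of $(\PP^1)^3$. Such a form is rational when it has a rational point (\cite{KP}, \S1.2). \fin

\subsection{A related conic bundle}

Let $D(s,t)$ be the equation of a smooth curve of type $(2,2)$ in $\PP^1\times\PP^1$. Consider the conic bundle
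$$W_D:\quad z_1z_2=D\,z_0^2$$
in the $\PP^2$-bundle over $\PP^1\times\PP^1$ for which $z_1/z_0$ and $z_2/z_0$ take values in $\OO(1,1)$. It is smooth, and it is the blow-up of a $\PP^1$-bundle along a copy of the curve. Let $S_i$ be the section $z_0=z_i=0$, for $i=1,2$. A basis of $H^2(W_D)$ is formed by $S_1,S_2$ and the pull-backs $\ell_1,\ell_2$ of the two rulings.

\begin{proposition}\label{W}
Suppose that $W_D$ is a $\Gamma$-variety, and that some element of $\Gamma$ exchanges both $\ell_1,\ell_2$ and $S_1,S_2$. Then $W_D$ is not $\Gamma$-birational to $\PP^3$.
\end{proposition}
\proof Shrinking $\Gamma$, we may assume that it acts on $H^2$ through this involution. By its definition, $n(W_D)$ depends only on $c_1$, on the Gromov-Witten invariants, and on the action on even cohomology. The smooth curves $D$ form a connected family, along which the four classes $\ell_i,S_i$ are constant. So it is enough to prove that $n(W_D)=1$ for one curve $D$ and one involution acting in this way.

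The symmetric divisors of type $(1,1,1,1)$ are the pull-backs of the hyperplanes of ${\rm Sym}^4\PP^1=\PP^4$. By Bertini's theorem, a general one $X$ is smooth. Write its affine equation as
$$m_2\,xy+m_1(x+y)+m_0=0,$$
where the $m_i(s,t)$ are symmetric of type $(1,1)$. The projection to $(s,t)$ is a conic bundle with discriminant $D=m_1^2-m_0m_2$.

This discriminant is smooth. To see it, let $M(s,t)$ be the matrix of the equation as a bilinear form. At a point where $M$ has rank $1$, the differential of $\det M$ vanishes only if $X$ is singular at the node of the fiber. At a point where $M=0$, the two partial derivatives of $M$ would have a common zero on the fiber $\PP^1\times\PP^1$, and $X$ would again be singular.

The formulas $z_0=1$, $z_1=m_2x+m_1$, $z_2=m_2y+m_1$ define a birational map from $X$ to $W_D$. It carries the double transposition $(x,y,s,t)\mapsto(y,x,t,s)$ to the involution which exchanges $z_1,z_2$ and $s,t$. By corollary \ref{inv} and proposition \ref{nX}, we get $n(W_D)=n(X)=1$. \fin

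\section{Application to cubics with two or four singular points}

In the next two lemmas, $\Gamma$ is a finite group of automorphisms of $Y$, or the Galois group of a field $k\subset\CC$ over which $Y$ is defined. In the second case we assume that $Y_{\bar k}$ is $\QQ$-factorial, and we choose coordinates over $\bar k$. The actions below are then semilinear, and the models descend to $k$.

\subsection{Birational models}

\begin{lemma}\label{four}
If $Y$ has type $4A_1$, $2A_1+2A_2$ or $4A_2$, it is $\Gamma$-birational to a smooth divisor of type $(1,1,1,1)$, on which $\Gamma$ permutes the $h_i$ as it permutes the $p_i$.
\end{lemma}
\proof This model appears in \cite{CTZ1} and \cite{CMTZ}. We recall its construction to identify the action.

The four points are not coplanar, since their plane would contain six lines of $Y$, hence lie in $Y$. Take them as the first four coordinate points. In the chart $x_5=1$ we have
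$$F=\sum_{I\subsetneq\{1,2,3,4\}}c_I\prod_{i\in I}x_i .$$
The four coefficients with $|I|=3$ are nonzero, because $Y$ contains no plane. The group $\Gamma$ preserves this chart. It acts on it by affine maps which permute the coordinate directions as it permutes the $p_i$. So it acts on the closure $X$ of the affine cubic in $(\PP^1)^4$.

We check that $X$ is smooth, according to the number of infinite coordinates. The affine part is smooth. Where only $x_i$ is infinite, $X$ is locally a chart of the blow-up of $Y$ at $p_i$, which is smooth for the types $A_1$ and $A_2$. Where only $x_1$ and $x_2$ are infinite, the equation restricts to $c_{123}x_3+c_{124}x_4+c_{12}$, whose differential is nonzero. The other pairs are similar. No point of $X$ has exactly three infinite coordinates. At $(\infty,\infty,\infty,\infty)$, the linear part of the equation has as coefficients the $c_I$ with $|I|=3$. \fin

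\begin{lemma}\label{two}
If $Y$ has type $2A_3$ or $2A_4$, it is $\Gamma$-birational to a conic bundle $W_D$ with $D$ smooth. An element exchanging $p_1,p_2$ exchanges both $\ell_1,\ell_2$ and $S_1,S_2$.
\end{lemma}
\proof We start from the normal form used for two nodes in \cite{CTZ1}, \S3. Take $p_1,p_2$ as the first two coordinate points. The coefficient of $x_1x_2$ in $F$ is a nonzero linear form, since $Y$ is not singular along the line $p_1p_2$. Call it $x_3$. After a change of $x_1,x_2$, we have
$$F=x_1x_2x_3+x_1q_1(x_4,x_5)+x_2q_2(x_4,x_5)+f(x_3,x_4,x_5).$$

The tangent cones have rank $3$, so $q_i=l_i^2$ with $l_i\ne0$. At a point of type $A_n$ with $n\ge3$, the cubic term of the local equation vanishes on the kernel of the quadratic term. This gives $f\in(x_3,l_i)$ for $i=1,2$. If $l_1$ and $l_2$ were proportional, $Y$ would contain the plane $x_3=l_1=0$. So we may take $l_1=x_4$ and $l_2=x_5$, and then $f$ contains neither $x_4^3$ nor $x_5^3$.

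In the chart $x_3=1$, put $s=x_4$, $t=x_5$, $z_1=x_1+t^2$ and $z_2=x_2+s^2$. The equation becomes
$$z_1z_2=D(s,t),\qquad D=s^2t^2-f(1,s,t),$$
and $D$ has type $(2,2)$.

Let us show that the curve $D=0$ is smooth. Its affine part is smooth because $Y$ is smooth in this chart, and it avoids $(\infty,\infty)$. Near $p_1$, the cubic has equation $x_2(x_3+x_5^2)+x_4^2+f=0$. So the plane curve germ
$$\varphi(x_4,x_5)=x_4^2+f(-x_5^2,x_4,x_5)$$
has the same type as $p_1$, namely $A_3$ or $A_4$. We have
$$\varphi(-sw^2,-w)=w^4\cdot\big(w^2D(s,1/w)\big).$$
Hence, along $t=\infty$, our curve is the strict transform of $\varphi=0$ under two successive blow-ups of double points. These resolve $A_3$ and $A_4$, so the curve is smooth there. The point $p_2$ gives the same conclusion along $s=\infty$.

It remains to describe the action. The hyperplane $x_3=0$ is tangent to $Y$ at the general point of the line $p_1p_2$, so it is $\Gamma$-stable. The tangent cones at $p_1$ and $p_2$ are $x_2x_3+x_4^2=0$ and $x_1x_3+x_5^2=0$, that is, $z_2=0$ and $z_1=0$. The plane $x_3=x_4=0$ is spanned by $p_2$ and the singular line of the first cone. The plane $x_3=x_5=0$ is spanned by $p_1$ and the singular line of the second.

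So an element fixing $p_1$ and $p_2$ acts by an affine map on each of $s$ and $t$, and multiplies $z_1$ and $z_2$ by constants. An element exchanging $p_1$ and $p_2$ does the same after exchanging $s$ with $t$ and $z_1$ with $z_2$. These transformations extend to $W_D$ and act as stated. \fin

\subsection{The criteria}

\begin{theorem}\label{arith}
Let $Y$ be a cubic threefold over a field $k$ of characteristic $0$. Suppose that $Y_{\bar k}$ is $\QQ$-factorial, of type $4A_1$, $2A_1+2A_2$, $4A_2$, $2A_3$ or $2A_4$. Then $Y$ is $k$-rational if and only if one of its singular points is defined over $k$.
\end{theorem}
\proof The projection from a rational double point is birational. Conversely, suppose that the Galois group fixes no singular point. As in remark \ref{fields}, we may assume $k\subset\CC$. For four points, apply lemma \ref{four} and theorem \ref{X}. For two points, apply lemma \ref{two} and proposition \ref{W}. \fin

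This applies in particular to the real cubics of these types studied in \cite{CTZ2}, whether or not their real locus is connected.

\begin{theorem}\label{main}
Let $Y$ be a singular $\QQ$-factorial complex cubic threefold with at most four singular points, all of type ADE. The action of a finite group $G\subset{\rm Aut}(Y)$ is linearizable if and only if one of the following holds:
\begin{enumerate}
\item $G$ fixes a singular point;
\item $Y$ has exactly three singular points, and no element of $G$ permutes them cyclically while preserving every hyperplane which contains them.
\end{enumerate}
\end{theorem}
\proof We may assume that $G$ fixes no singular point. By the lists of singularities and defects in \cite{CTZ1}, \S1 and \cite{CMTZ}, \S\S1--2, the type of $Y$ is one of
$$2A_1,\ 2A_2,\ 2A_3,\ 2A_4,\qquad 3A_1,\ 3A_2,\qquad 4A_1,\ 2A_1+2A_2,\ 4A_2 .$$

With three points, $G$ is transitive on them, and the statement follows from propositions \ref{lin} and \ref{nonlin}.

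In the other cases the action is not linearizable. For $2A_1$ this is proved in \cite{CTZ1}, and for $2A_2$ in \cite{CMTZ}. For $2A_3$ and $2A_4$ it follows from lemma \ref{two} and proposition \ref{W}. For four points it follows from lemma \ref{four} and theorem \ref{X}. \fin

\begin{remark}
By the same lists, the only other $\QQ$-factorial cubics on which a group can act without fixing a singular point have five singular points. Their actions are linearizable, except those of $\mathfrak A_5$ and $\mathfrak S_5$ on the $5$-nodal cubic (\cite{CTZ1}, \cite{CMTZ}). These two are birational to actions on a smooth quadric which are not linearizable (cf. \cite{CTZ1} and \cite{PZ}). So theorem \ref{main} completes the classification in the $\QQ$-factorial case. We make no claim about cubics which are not $\QQ$-factorial.
\end{remark}

\end{document}
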